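\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oY}{\overline{Y}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\oG}{\overline{\Gamma}}

\title{Stochastic Quadratic BSDE With Two RCLL Obstacles\\ and a Non-Monotone Jump Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the generalized backward stochastic differential equation with two rcll reflecting barriers (GRBSDE), stochastic quadratic growth and a jump term $\sum h(s,Y_{s-},Y_s)$, with no integrability condition on the data. Essaky, Hassani and Ouknine solved it when $y\mapsto y+h(t,x,y)$ is nondecreasing. We remove this assumption. If $h$ is separately continuous, a solution exists as soon as some semimartingale lies between the barriers, and the same is true for predictable obstacles. If $h$ is jointly continuous, we determine all the values that solutions can take at a stopping time: they fill an interval whose endpoints solve a coupled pair of equations. Examples show that a maximal solution need not exist and that neither continuity assumption on $h$ can be dropped.
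\end{abstract}

\noindent\textbf{Key words:} Reflected backward stochastic differential equation; stochastic quadratic growth; non-monotone jump term; Peano and Kneser theorems.

\medskip
\noindent\textbf{AMS Classification (2020):} 60H10, 60H20.

\section{Introduction}

Throughout, $B$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,P)$, and $(\F_t)_{t\le T}$ is its augmented filtration.

BSDEs with two reflecting barriers go back to Cvitani\'c and Karatzas \cite{CK}, who treated Lipschitz coefficients and square integrable data. Essaky and Hassani \cite{EH} allowed stochastic quadratic growth and dispensed with integrability, for continuous barriers. Essaky, Hassani and Ouknine \cite{EHO} then passed to right continuous barriers with left limits (\emph{rcll}) and to the equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
(i)& \displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s)dA_s+\sum_{t<s\le T}h(s,Y_{s-},Y_s)\\[3mm]
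&\displaystyle\qquad+\int_t^TdK^+_s-\int_t^TdK^-_s-\int_t^TZ_sdB_s,\quad t\le T,\\[3mm]
(ii)& L_t\le Y_t\le U_t,\quad t<T,\\[1mm]
(iii)&\displaystyle\int_0^T(Y_{t-}-L_{t-})dK^+_t=\int_0^T(U_{t-}-Y_{t-})dK^-_t=0,\\[3mm]
(iv)& dK^+\perp dK^-.
\end{array}\right.
\end{equation}
Their theorem was extended to predictable obstacles by Essaky, Hassani and Rhazlane \cite{EHR}. Besides growth and continuity, both papers require the condition
\begin{equation}\tag{\textbf{M}}
y\longmapsto y+h(t,x,y)\quad\text{is nondecreasing.}
\end{equation}
It makes the jumps preserve order, so that comparison theorems and monotone approximations are available. Other results for equations with a discontinuous driving process, such as \cite{Ba,PPS}, use Lipschitz coefficients and a smallness condition on the jumps.

This raises the question whether growth and continuity are enough, as in Peano's theorem. For finitely many jump times one can argue by backward induction. In general the jump times may be dense. The equations obtained by keeping finitely many of them then have solutions which are not ordered and enjoy no evident strong compactness. Weak compactness typically leads to a solution on an enlarged space with an extra martingale term, as in \cite{BR}.

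We show that \textbf{(M)} can simply be deleted from the existence theorems of \cite{EHO} and \cite{EHR} (Theorems \ref{main} and \ref{pred}). The solution is adapted to the given Brownian filtration. Maximal and minimal solutions may cease to exist. They are replaced by two envelopes $\uY\le\oY$, and through every point between the envelopes there passes a solution (Theorem \ref{funnel}). For non-reflected BSDEs with a continuous coefficient of linear growth and no jump term, a result of this Kneser type is due to Jia and Peng \cite{JP}.

The proof uses the theorem of \cite{EHO} as a tool and has four steps.
\begin{enumerate}
\item The jump condition is replaced by a closed relation between $Y_{t-}$ and $Y_t$.
\item The equation is solved for intervals instead of points. Inclusion of intervals is preserved even when order is not. We call the interval solutions \emph{tubes}.
\item Inside a tube, a true solution is built \emph{forward} in time until the tube closes. The jumps are corrected one at a time by short and fast Brownian excursions. The cost of a correction is proportional to the size of the jump, so the costs are summable.
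\item Hence a tube can be pinched at any of its points, and a minimal tube is a solution.
\end{enumerate}
Several ideas are borrowed. Backward recursions on sets of values, convexified by atomless noise, are familiar in the theory of stochastic games \cite{MP}. Showing that a minimal invariant set is a point is the scheme of Kirk's fixed point theorem \cite{Ki}. Solutions of dominating equations are used as new barriers in \cite{EHR}. Our monotone stability lemma follows Kobylanski \cite{Ko}.

Section 2 contains the assumptions and the main results. Section 3 reduces them to a statement on closed relations, which is proved in Section 4. Section 5 deals with predictable obstacles and Section 6 with counterexamples. Comparison and stability results are collected in the appendix.

\section{Statements and main results for GRBSDE}
\subsection{Notations}

\begin{itemize}
\item $\mathcal P$ is the predictable $\sigma$-field, $\mathcal D$ the set of real predictable rcll processes, and $\Delta_tX=X_t-X_{t-}$.
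\item $\mathcal K$ is the set of nondecreasing $K\in\mathcal D$ with $K_0=0$. The variation of a process $V$ is $|V|$.
\item $\mathcal L^{2,d}$ is the set of predictable $\R^d$-valued $Z$ with $\int_0^T|Z_s|^2ds<\infty$ a.s.
\item Stopping times may be infinite, and $\F_t=\F_T$ for $t>T$.
\end{itemize}
We use the following facts on the Brownian filtration (see \cite{DM}). Optional processes are predictable. Every stopping time $\theta>0$ is announced by stopping times $\theta_n<\theta$ with $\theta_n\uparrow\theta$. Every semimartingale is the sum of a process of finite variation and of an integral $\int Z\,dB$ with $Z\in\mathcal L^{2,d}$. Every element of $\mathcal D$ is locally bounded. Relations between processes hold up to indistinguishability.

\subsection{Definitions}

The data are an $\F_T$-measurable variable $\xi$, barriers $L\le U$ in $\mathcal D$ with $L_T=U_T=\xi$, a continuous $A\in\mathcal K$, and real functions $f(t,y,z)$, $g(t,y)$, $h(t,x,y)$ which are predictable for fixed $(x,y,z)$. Only their values for $x\in[L_{t-},U_{t-}]$ and $y\in[L_t,U_t]$ matter. We extend them by projecting $x$ and $y$ on these intervals, and we write
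$$\Pi_t(u)=L_{t-}\vee u\wedge U_{t-}.$$

\begin{definition}
A \emph{solution} is a quadruple $(Y,Z,K^+,K^-)\in\mathcal D\times\mathcal L^{2,d}\times\mathcal K\times\mathcal K$ satisfying (\ref{eq}), where $(iv)$ means that $dK^+$ and $dK^-$ are carried by disjoint predictable sets. We also call $Y$ itself a solution. It is \emph{maximal} (\emph{minimal}) if it lies above (below) every solution.
\end{definition}

Under the assumptions below, a semimartingale $X$ with $L\le X\le U$ determines $Z^X\in\mathcal L^{2,d}$ and a continuous process of finite variation $\kappa^X$ through
$$X_t=X_0-\int_0^tf(s,X_s,Z^X_s)ds-\int_0^tg(s,X_s)dA_s-\kappa^X_t+\sum_{0<s\le t}\Delta_sX+\int_0^tZ^X_sdB_s.$$

\begin{definition}
Such an $X$ is a \emph{flow} if $1_{\{X>L\}}d\kappa^X\le0\le1_{\{X<U\}}d\kappa^X$.
\end{definition}

Thus a flow obeys the continuous part of (\ref{eq}), and its jumps are free. The definition makes sense on a stochastic interval. Flows can be concatenated at a stopping time, with or without creating a jump.

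\subsection{Assumptions and remarks}

\noindent\textbf{(A.1)} There are $C\in\mathcal D$ and a predictable $\eta\ge0$ with $\int_0^T\eta_sds<\infty$ a.s. such that, $dt\,dP$-a.e., $f(t,\cdot,\cdot)$ is continuous and $|f(t,y,z)|\le\eta_t+C_t|z|^2$ for all $(y,z)$.

\medskip\noindent\textbf{(A.2)} There is a predictable $\beta\ge0$ with $\int_0^T\beta_sdA_s<\infty$ a.s. such that, $dA_t\,dP$-a.e., $g(t,\cdot)$ is continuous and $|g(t,\cdot)|\le\beta_t$.

\medskip\noindent\textbf{(A.3)} There is a predictable $l\ge0$ with $\sum_{0<s\le T}l_s<\infty$ a.s. such that, a.s. and for all $t\in\,]0,T]$:
\begin{itemize}
\item[\textbf{(a)}] $|h(t,x,y)|\le l_t$ for all $(x,y)$;
\item[\textbf{(b)}] $h(t,\cdot,y)$ is continuous for every $y$;
\item[\textbf{(c)}] $h(t,x,\cdot)$ is continuous for every $x$.
\end{itemize}

\noindent\textbf{(A.4)} There is a semimartingale $S$ with $L\le S\le U$.

\begin{remark}\label{meas}
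\begin{enumerate}
\item These are the assumptions of \cite{EHO} without \textbf{(M)}. We have made the predictability of $h$ and $l$ explicit. It is implicit in \cite{EHO}, where $\{l>0\}$ is exhausted by stopping times.
\item The set $\{l>0\}$ is a countable union of disjoint graphs of stopping times $\theta_k$. Below we take maxima and minima of various measurable random compact sets. These are explicit on $\{l=0\}$, and $\F_{\theta_k}$-measurable at $\theta_k$ by the measurable projection theorem. They therefore define predictable processes.
\end{enumerate}
\end{remark}

We shall use the following result, and only for functions $h$ that do not depend on $x$.

\begin{theorem}[{\cite[Theorem 2.1]{EHO}}]\label{EHO}
Under \textbf{(A.1)}--\textbf{(A.4)} and \textbf{(M)}, the GRBSDE (\ref{eq}) has a maximal and a minimal solution.
\end{theorem}

\subsection{The main results}

\begin{theorem}\label{main}
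Assume \textbf{(A.1)}--\textbf{(A.3)}. The GRBSDE (\ref{eq}) has a solution if and only if \textbf{(A.4)} holds. Moreover, let $Y^1,Y^2$ be solutions, $\sigma\le T$ a stopping time, and $\zeta$ an $\F_\sigma$-measurable variable lying between $Y^1_\sigma$ and $Y^2_\sigma$. Then some solution satisfies $Y_\sigma=\zeta$.
\end{theorem}

For $y\in[L_t,U_t]$ put $\Gamma_t(y)=\{x:\ x=\Pi_t(y+h(t,x,y))\}$. For a set $I$, let $\Gamma_t(I)=\bigcup_{y\in I}\Gamma_t(y)$.

\begin{theorem}\label{funnel}
Assume \textbf{(A.1)}--\textbf{(A.4)} and that, a.s., $h(t,\cdot,\cdot)$ is jointly continuous for all $t$. Then the following hold.
\begin{enumerate}
\item Among the pairs of flows $\uY\le\oY$ such that, for all $t\in\,]0,T]$,
\begin{equation}\label{coupled}
\uY_{t-}=\min\Gamma_t([\uY_t,\oY_t]),\qquad \oY_{t-}=\max\Gamma_t([\uY_t,\oY_t]),
\end{equation}
there is one which encloses all the others.
\item For this pair and every stopping time $\sigma\le T$,
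$$\{Y_\sigma:\ Y\text{ is a solution}\}=\{\zeta\in L^0(\F_\sigma):\ \uY_\sigma\le\zeta\le\oY_\sigma\}.$$
\end{enumerate}
In particular, a maximal (minimal) solution exists if and only if $\oY$ (respectively $\uY$) is a solution.
\end{theorem}

\begin{remark}
Under \textbf{(M)}, separate continuity implies joint continuity. Also, by the intermediate value theorem, $\max\Gamma_t(y)$ and $\min\Gamma_t(y)$ are then nondecreasing in $y$. So (\ref{coupled}) decouples, and $\uY$, $\oY$ are the extremal solutions of Theorem \ref{EHO}.
\end{remark}

\section{Equivalent forms of GRBSDE (\ref{eq})}
\subsection{First equivalent form: flows}

The next lemma restates \cite[Lemma 3.1]{EHO}.

\begin{lemma}\label{first}
$Y$ is a solution if and only if it is a flow and $Y_{t-}\in\Gamma_t(Y_t)$ for all $t\in\,]0,T]$. In that case the continuous parts of $K^\pm$ form the Jordan decomposition of $\kappa^Y$ and, with $h_t=h(t,Y_{t-},Y_t)$,
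$$\Delta_tK^+=(L_{t-}-Y_t-h_t)^+,\qquad\Delta_tK^-=(Y_t+h_t-U_{t-})^+.$$
\end{lemma}

Indeed, the continuous parts of $(i)$, $(iii)$ and $(iv)$ say that $Y$ is a flow, and their jump parts say that $Y_{t-}$ is the projection of $Y_t+h_t$ on $[L_{t-},U_{t-}]$.

\begin{lemma}\label{contact}
\begin{enumerate}
\item If $L\le X\le X'\le U$ and $X,X'$ are semimartingales, then $d\kappa^{X'}\le d\kappa^X$ on $\{X=X'\}$.
\item Let $a\le b$, where $a$ is a flow or $a=L$, and $b$ is a flow or $b=U$. A semimartingale between $a$ and $b$ is a flow for the barriers $(a,b)$ if and only if it is a flow for $(L,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply Tanaka's formula to $X'-X\ge0$. On $\{X=X'\}$ it gives $Z^X=Z^{X'}$ a.e., and it shows that the continuous finite variation part of $X'-X$ is a nonnegative measure there. The terms in $f$ and $g$ cancel on this set.

2. Let $X$ be a flow for $(a,b)$. Then $d\kappa^X\le0$ on $\{X>a\}$, and by 1 we have $d\kappa^X\le d\kappa^a\le0$ on $\{X=a>L\}$. The upper barrier is treated in the same way. The converse is obvious.
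\end{proof}

\subsection{Second equivalent form: closed jump relations}

\begin{definition}
A \emph{jump relation} is a set $G\in\mathcal P\otimes\mathcal B(\R^2)$ whose sections $G_t$ are compact subsets of $[L_{t-},U_{t-}]\times[L_t,U_t]$ such that
\begin{itemize}
\item every $y\in[L_t,U_t]$ is the second coordinate of a point of $G_t$;
\item $\Pi_t(y-l_t)\le x\le\Pi_t(y+l_t)$ for all $(x,y)\in G_t$.
\end{itemize}
A \emph{$G$-solution} is a flow $Y$ with $(Y_{t-},Y_t)\in G_t$ for all $t\in\,]0,T]$.
\end{definition}

Let $N_t$ be the zero set of $\Phi_t(x,y)=x-\Pi_t(y+h(t,x,y))$ in $[L_{t-},U_{t-}]\times[L_t,U_t]$. Note that
\begin{equation}\label{sign}
\Phi_t(L_{t-},\cdot)\le0\le\Phi_t(U_{t-},\cdot).
\end{equation}
If $h$ is jointly continuous, $N$ is therefore a jump relation. Under separate continuity $N_t$ need not be closed, but we have the following substitute.

\begin{proposition}\label{sub}
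Under \textbf{(A.3)}, $N$ contains a jump relation.
\end{proposition}

\begin{proof}
Fix $(t,\omega)$ and drop it from the notation. Call a closed rectangle $[q,p]\times I$ \emph{good} if $\Phi(q,\cdot)\le0\le\Phi(p,\cdot)$ on $I$. Given a good rectangle and one of the two closed halves $I'$ of $I$, set
$$p'=\min\{x\in[q,p]:\Phi(x,\cdot)\ge0\text{ on }I'\},\qquad q'=\max\{x\in[q,p']:\Phi(x,\cdot)\le0\text{ on }I'\}.$$
These sets are nonempty, and closed by continuity in $x$. The rectangle $[q',p']\times I'$ is good, and for $q'<x<p'$ the function $\Phi(x,\cdot)$ takes both signs on $I'$.

Start from the whole rectangle, which is good by (\ref{sign}), and iterate. Let $G^n$ be the union of the $2^n$ rectangles of generation $n$, and let $G=\bigcap_nG^n$. This set is compact and projects onto $[L_t,U_t]$. By continuity in $y$ the conditions defining $p'$ and $q'$ can be tested on a countable set, so Remark \ref{meas} shows that $G$ is predictable.

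Let $(x_0,y_0)\in G$. By K\"onig's lemma it lies in a nested sequence of rectangles $[q_n,p_n]\times I_n$, one from each generation. Let $q_n\uparrow q$ and $p_n\downarrow p$. By continuity in $x$, we have $\Phi(q,y_0)\le0\le\Phi(p,y_0)$. If $q=p$, then $\Phi(x_0,y_0)=0$. If $q<x<p$, then $\Phi(x,\cdot)$ takes both signs on every $I_n$, so $\Phi(x,y_0)=0$ by continuity in $y$. This extends to all $x\in[q,p]$ by continuity in $x$. Hence $G\subset N$, and the last requirement on $G$ follows from $|h|\le l$.
\end{proof}

\subsection{A result which implies Theorems \ref{main} and \ref{funnel}}

\begin{theorem}\label{rel}
Assume \textbf{(A.1)}, \textbf{(A.2)} and \textbf{(A.4)}, and let $G$ be a jump relation. Then assertions 1 and 2 of Theorem \ref{funnel} hold for $G$-solutions, with $\Gamma_t(y)=\{x:(x,y)\in G_t\}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{funnel}]
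Condition \textbf{(A.4)} is necessary because a solution is a semimartingale. If it holds, apply Theorem \ref{rel} to the relation $G$ of Proposition \ref{sub}. This gives a $G$-solution, which is a solution by Lemma \ref{first}. Given two solutions, add the two points $(Y^i_{t-},Y^i_t)$ to $G_t$. The result is still a jump relation contained in $N$, and both solutions lie between its envelopes. This proves Theorem \ref{main}.

For Theorem \ref{funnel} take $G=N$. By assertion 2, a maximal solution must coincide with $\oY$, and a minimal one with $\uY$.
\end{proof}

We now simplify the setting of Theorem \ref{rel}; from here on $\Gamma$ refers to $G$. Let $U^0$ be the maximal solution for $h=l$, and $L^0$ the minimal solution for $h=-l$. By Lemma \ref{comp}, $L^0\le U^0$. By the same lemma, every $G$-solution and every pair of flows satisfying (\ref{coupled}) lies between $L^0$ and $U^0$.

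If $y\in[L^0_t,U^0_t]$ and $x\in\Gamma_t(y)$, then $x\in[L^0_{t-},U^0_{t-}]$ and
$$x\ge(y-l_t)\wedge U^0_{t-}\ge y-l_t-|\Delta_tU^0|,\qquad x\le(y+l_t)\vee L^0_{t-}\le y+l_t+|\Delta_tL^0|.$$
By Lemma \ref{contact} we may replace $(L,U,l)$ by $(L^0,U^0,l+|\Delta L^0|+|\Delta U^0|)$ and restrict $G$ accordingly. So we may assume:

\medskip\noindent\textbf{(H)} $L$ and $U$ are flows, $|\Delta L|\vee|\Delta U|\le l$, and $|x-y|\le l_t$ for all $(x,y)\in G_t$.

\medskip
Call a flow $X$ \emph{tame} if $|\Delta X|\le l$, and set
$$\Lambda_t=t+\int_0^t\eta_sds+\int_0^t\beta_sdA_s+|\kappa^L|_t+|\kappa^U|_t+\sum_{0<s\le t}l_s.$$
We also write $\Lambda(\cdot)$ for the associated measure. For a flow $X$, the positive part of $d\kappa^X$ is carried by $\{X=L\}$ and the negative part by $\{X=U\}$. Lemma \ref{contact} thus gives $d|\kappa^X|\le d|\kappa^L|+d|\kappa^U|$. Hence, for a tame flow,
\begin{equation}\label{dom}
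V^X:=X-\int Z^XdB\qquad\text{satisfies}\qquad d|V^X|\le d\Lambda+|C|\,|Z^X|^2dt.
\end{equation}
A stopping time $\nu\le T$ is \emph{bounding}, with constant $c\ge1$, if $\Lambda$, $|L|$, $|U|$ and $|C|$ are at most $c$ on $[0,\nu]$. By local boundedness there is an increasing sequence of bounding times which a.s. equals $T$ eventually.

\section{Proof of Theorem \ref{rel}}

We work under \textbf{(H)}. For a pair of flows $a\le b$ we write $I_t=[a_t,b_t]$ and $I_{t-}=[a_{t-},b_{t-}]$. Pairs are ordered by inclusion.

\subsection{Traps and tubes}

\begin{definition}
A pair of flows $a\le b$ is a \emph{trap} if $\Gamma_t(y)\cap I_{t-}\neq\emptyset$ for all $t\in\,]0,T]$ and all $y\in I_t$. A trap is a \emph{tube} if in addition $a_{t-}$ and $b_{t-}$ belong to $\Gamma_t(I_t)$ for all $t\in\,]0,T]$.
\end{definition}

The pair $(L,U)$ is a trap, and a pair satisfying (\ref{coupled}) is a tube. A trap with $a=b$ is a $G$-solution. The two flows of a tube are tame: for instance, $b_{t-}\in\Gamma_t(I_t)$ gives $b_{t-}\le b_t+l_t$, and the trap condition at $y=b_t$ gives $b_{t-}\ge b_t-l_t$.

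\begin{proposition}\label{trap}
Every trap contains a tube. The trap $(L,U)$ contains a tube which satisfies (\ref{coupled}) and encloses every $G$-solution.
\end{proposition}

\begin{proof}
Let $(a^0,b^0)$ be a trap, and put $\Gamma'_t(y)=\Gamma_t(y)\cap I^0_{t-}$ for $y\in I^0_t$. These sets are nonempty. We construct a decreasing sequence of pairs with $\Gamma'_t(I^n_t)\subset I^n_{t-}$. Given $(a^n,b^n)$, set
$$\varphi^+_t(y)=(y+l_t)\wedge\max\Gamma'_t(I^n_t),\qquad\varphi^-_t(y)=(y-l_t)\vee\min\Gamma'_t(I^n_t).$$
These functions are continuous and nondecreasing, and for $y\in I^n_t$
\begin{equation}\label{incl}
\emptyset\ne\Gamma'_t(y)\subset[\varphi^-_t(y),\varphi^+_t(y)]\subset I^n_{t-}\cap[y-l_t,y+l_t].
\end{equation}
Apply Theorem \ref{EHO} with the barriers $(a^n,b^n)$. Let $b^{n+1}$ be the maximal solution for $h=\varphi^+-y$, and $a^{n+1}$ the minimal solution for $h=\varphi^--y$. By (\ref{incl}) and Lemma \ref{contact}, these are tame flows with
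$$b^{n+1}_{t-}=\varphi^+_t(b^{n+1}_t),\qquad a^{n+1}_{t-}=\varphi^-_t(a^{n+1}_t).$$
Lemma \ref{comp} gives $a^{n+1}\le b^{n+1}$, and (\ref{incl}) gives $\Gamma'_t(I^{n+1}_t)\subset I^{n+1}_{t-}$.

By Lemma \ref{mono}, $a^n$ and $b^n$ converge uniformly to flows $a\le b$. By compactness, $\max\Gamma'_t(I^n_t)$ decreases to $\max\Gamma'_t(I_t)$, which is at most $b_t+l_t$. Hence $b_{t-}=\max\Gamma'_t(I_t)$, and likewise $a_{t-}=\min\Gamma'_t(I_t)$. So $(a,b)$ is a tube.

If $(a^0,b^0)=(L,U)$, then $\Gamma'=\Gamma$ and (\ref{coupled}) holds. In that case, by (\ref{incl}) and Lemma \ref{comp}, a $G$-solution lying in $I^n$ also lies in $I^{n+1}$.
\end{proof}

\subsection{Steering a flow inside a tube}

In this subsection and the next two we fix a tube $(a,b)$ and replace $G_t$ by $G_t\cap(I_{t-}\times I_t)$. For $y\in I_t$ define
$$\oG_t(y)=\max\Gamma_t([a_t,y]).$$
This function is nondecreasing and satisfies $|\oG_t(y)-y|\le l_t$, $\oG_t(a_t)\ge a_{t-}$ and $\oG_t(b_t)=b_{t-}$. A flow $X$ on $[s,T]$ with $a\le X\le b$ is \emph{admissible} if
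\begin{equation}\label{adm}
X_t-l_t\le X_{t-}\le\oG_t(X_t),\qquad s<t\le T.
\end{equation}
Admissible flows are tame, and $a$ and $b$ are admissible. A jump with $(X_{t-},X_t)\in G_t$ satisfies (\ref{adm}).

Let $s$ be a stopping time with values in $[0,T]\cup\{\infty\}$; what follows takes place on $\{s<\infty\}$. Let $X$ be admissible on $[s,T]$, let $w\in[a_s,X_s]$ be $\F_s$-measurable, and let $M>0$. With $e_1$ the first basis vector of $\R^d$, consider the forward equation
$$u_t=w-\int_s^tf(r,u_r,Me_1)dr-\int_s^tg(r,u_r)dA_r+M(B^1_t-B^1_s)+\sum_{s<r\le t}l_r.$$
Path by path, this is an ordinary integral equation whose coefficients are continuous in $u$ and integrably bounded. It has an adapted solution: replace $-f$ and $-g$ by their Lipschitz sup-convolutions in $u$, and take the decreasing limit of the corresponding solutions.

Let $\tau=\inf\{t\ge s:u_t\notin\,]a_t,X_t[\,\}$. Then $\tau\le T$, because $a_T=X_T$. If $\tau>s$, then $u_\tau=u_{\tau-}+l_\tau\ge a_{\tau-}+l_\tau\ge a_\tau$. So in all cases either $u_\tau\ge X_\tau$, which we call \emph{success}, or $u_\tau=a_\tau<X_\tau$, which we call \emph{failure}. Set $W=u$ on $[s,\tau[$. On $[\tau,T]$ set $W=X$ after a success and $W=a$ after a failure. We call $W$ the \emph{steering from $(s,w)$ towards $X$ with speed $M$}.

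\begin{lemma}\label{steer}
$W$ is admissible on $[s,T]$ and $W_s=w$. Let $\nu$ be a bounding time with constant $c$, and suppose that $s\le\nu$ on $\{s<\infty\}$. Then $\tau\wedge\nu\to s$ in probability as $M\to\infty$. Moreover there is $c_1=c_1(c)$ such that, for all $r>0$,
\begin{align*}
\limsup_{M\to\infty}\E\int_s^{\tau\wedge\nu}|Z^W_t|^2dt&\le c_1\E[X_s-w],\\
\limsup_{M\to\infty}P(\text{failure},\ \tau\le\nu,\ X_s-a_s\ge r)&\le\frac{c_1}r\,\E[X_s-w].
\end{align*}
All expectations and probabilities are taken on $\{s<\infty\}$.
\end{lemma}

\begin{proof}
We have $\kappa^W=0$ on $[s,\tau]$, so $W$ is a flow. For $s<t\le\tau$ we have $W_t=(W_{t-}+l_t)\wedge X_t$. If $W_t=W_{t-}+l_t$, then $\oG_t(W_t)\ge W_{t-}$. If $W_t=X_t$, then $\oG_t(W_t)\ge X_{t-}\ge W_{t-}$. Thus (\ref{adm}) holds.

Put $\tau'=\tau\wedge\nu$. Lemma \ref{apriori} gives $M^2\E[\tau'-s]\le c_0$, so $\tau'\to s$ in probability. Let $R=X-W$, which lies in $[0,2c]$ on $[s,\nu]$. By (\ref{dom}), its finite variation part is dominated by
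$$2d\Lambda+3c|Z^X|^2dt+2c|Z^X-Z^W|^2dt.$$
Apply It\^o's formula to $\psi(R)$, where $\psi(x)=1-e^{-\gamma x}$ and $\gamma=4c+2$. By concavity the jump corrections are nonpositive. Since $\psi''=-\gamma\psi'$ and $\gamma e^{-2c\gamma}\le\psi'\le\gamma$ on $[0,2c]$, we obtain
$$\E\Big[R_{\tau'}+\int_s^{\tau'}|Z^X-Z^W|^2dt\Big]\le e^{2c\gamma}\,\E\Big[R_s+2(\Lambda_{\tau'}-\Lambda_s)+3c\int_s^{\tau'}|Z^X|^2dt\Big].$$
By dominated convergence, the last two terms tend to $0$ as $M\to\infty$. The first estimate follows, with $c_1=2e^{2c\gamma}$.

If there is a failure at $\tau\le\nu$, then $R_{\tau'}=(X-a)_{\tau'}$. By right continuity, $(X-a)_{\tau'}\to(X-a)_s$ in probability. Markov's inequality for the event $\{R_{\tau'}\ge r/2\}$ gives the second estimate.
\end{proof}

\subsection{Correction of one jump}

Fix a stopping time $\sigma\le T$, an $\F_\sigma$-measurable $\zeta\in I_\sigma$, a bounding time $\nu$ with constant $c$, and $\eps>0$. The interval $[\sigma,\nu]$ is empty where $\nu<\sigma$. Let $\mathcal A$ be the set of admissible flows $X$ on $[\sigma,T]$ with $X_\sigma=\zeta$. It is not empty, since it contains any steering from $(\sigma,\zeta)$ towards $b$. We say that $X$ is \emph{defective} at $t$ if
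$$X_{t-}>a_{t-}+\eps\quad\text{and}\quad(X_{t-},X_t)\notin G_t.$$
A tame flow in the tube is never defective where $l_t=0$, because $G_t$ is then the diagonal of $I_t\times I_t$.

\begin{lemma}\label{one}
There is $c_2=c_2(c,\eps)$ with the following property. Let $X\in\mathcal A$ and $\delta>0$. Let $\theta$ be a stopping time with values in $]\sigma,\nu]\cup\{\infty\}$, and put $l_\infty=0$. Then there are $X'\in\mathcal A$, an event $D$, and a possibly empty stochastic interval $J=[s,\tau\wedge\nu]\subset[\sigma,\nu]$ such that:
\begin{enumerate}
\item $X'=X$ on $[\sigma,\nu]\setminus J$, except that on $D$ we have $X'=a$ on $]\tau,\nu]$;
\item $P(D)+\E\int_J|Z^{X'}_t|^2dt\le c_2\E[l_\theta]+\delta$;
\item $\E\,\Lambda(J\setminus\{\theta\})\le\delta$;
\item $P(\theta<\infty,\ X'\text{ is defective at }\theta)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\theta<\infty\}$ let $x^*=\oG_\theta(X_\theta)$, and let $y^*$ be the smallest $y$ with $(x^*,y)\in G_\theta$. By (\ref{adm}) and \textbf{(H)},
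\begin{equation}\label{gap}
0\le x^*-X_{\theta-}\le2l_\theta,\qquad0\le X_\theta-y^*\le2l_\theta.
\end{equation}
We shall steer up to $x^*$ just before $\theta$, jump to $y^*$, and steer back up to $X$.

\smallskip\emph{Step 1: a target that ends at $x^*$.} Extend $X$ by $a$ on $[0,\sigma[$. Apply Theorem \ref{EHO} with the following data. The lower barrier is $X$. The upper barrier is $b$ on $[0,\theta\wedge T[$ and $X$ on $[\theta\wedge T,T]$. The jump term is $h_t=-l_t$ for $t\ne\theta$, and $h_\theta=x^*-X_\theta$.

We get a flow $\widetilde X$ with $X\le\widetilde X\le b$, with $\widetilde X=X$ on $[\theta,T]$, and with $\widetilde X_{\theta-}=x^*$. For $\sigma<t<\theta$ we have $b_{t-}\ge\widetilde X_t-l_t$, so
$$\widetilde X_{t-}=X_{t-}\vee(\widetilde X_t-l_t)\le\oG_t(\widetilde X_t).$$
Hence $\widetilde X$ is admissible on $[\sigma,T]$.

\smallskip\emph{Step 2: the starting time.} Let $(\theta_n)$ announce $\theta$, and put $r_n=\theta_n\vee\sigma<\theta$. Set $s=r_n$ on $\{r_n<\nu,\ (X-a)_{r_n}\ge\eps/2\}$, and $s=\infty$ elsewhere. On $\{\theta=\infty\}$ we have $s=\infty$ for large $n$. On $\{\theta<\infty\}$, the values of $X$, $\widetilde X$ and $a$ at $r_n$ tend to their left limits at $\theta$. Use dominated convergence, Lemma \ref{apriori}, (\ref{gap}) and $|\Delta(X-a)|\le2l$. Given $\delta'>0$, they allow us to fix $n$ so that
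\begin{gather}
P(\theta<\infty,\ (X-a)_{\theta-}>\eps,\ s=\infty)\le\delta',\label{s1}\\
\E\Big[\Lambda([s,\theta[\,\cap[0,\nu])+\int_s^{\theta\wedge\nu}\big(|Z^{\widetilde X}|^2+|Z^a|^2\big)dt;\ s<\infty\Big]\le\delta',\label{s2}\\
\E\big[(\widetilde X-X)_s;\ s<\infty\big]\le2\E[l_\theta]+\delta',\label{s3}\\
P(s<\theta<\infty,\ (X-a)_\theta<\eps/4)\le P(l_\theta>\eps/8)+\delta'.\label{s4}
\end{gather}

\emph{Step 3: two steerings.} Let $W^1$ be the steering from $(s,X_s)$ towards $\widetilde X$, with speed $M_1$ and exit time $\tau_1$. Let $H\in\F_\theta$ be the event that $s<\theta<\infty$ and that this steering succeeds at a time $\tau_1<\theta$. On $H$ we have $W^1_{\theta-}=x^*$. On $H$, let $W^2$ be the steering from $(\theta,y^*)$ towards $X$, with speed $M_2$ and exit time $\tau_2$.

Define $X'=X$ before $s$ and $X'=W^1$ from $s$ on, except that on $H$ we take $X'=W^2$ from $\theta$ on. On $H$ the jump at $\theta$ is $(x^*,y^*)\in G_\theta$. Hence $X'\in\mathcal A$. Put $\tau=\tau_2$ on $H$, $\tau=\tau_1\vee\theta$ on $\{s<\infty\}\setminus H$, and $\tau=\infty$ elsewhere. Let $D$ be the event that one of the two steerings fails at a time $\le\nu$. Then assertion 1 holds.

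\smallskip\emph{Step 4: estimates.} We take $M_1$ large, and then $M_2$ large.

The interval $J$ is covered by $[s,\tau_1\wedge\nu]$, by $[\theta,\tau_2\wedge\nu]$ (on $H$), and by a part of $[s,\theta\wedge\nu]$ on which $X'$ equals $\widetilde X$ or $a$. Lemma \ref{steer}, (\ref{gap}), (\ref{s2}) and (\ref{s3}) therefore give the bound on the integral in assertion 2.

For $P(D)$, apply Lemma \ref{steer} to the first steering with $r=\eps/2$, noting that $(\widetilde X-a)_s\ge\eps/2$. Apply it to the second steering with $r=\eps/4$, and use (\ref{s4}) together with $P(l_\theta>\eps/8)\le8\E[l_\theta]/\eps$.

Next, $J\setminus\{\theta\}$ is covered by $[s,\theta[\,\cap[0,\nu]$, $]s,\tau_1\wedge\nu]$ and $]\theta,\tau_2\wedge\nu]$. The expected $\Lambda$-measures of the last two sets tend to $0$ as the speeds grow. With (\ref{s2}), this gives assertion 3.

Finally, suppose that $s<\theta<\infty$ and $\tau_1<\theta$. Then either $H$ occurs or $X'_{\theta-}=a_{\theta-}$, and in both cases $X'$ is not defective at $\theta$. Since $P(s<\theta\le\tau_1\wedge\nu)\to0$ as $M_1\to\infty$, assertion 4 follows from (\ref{s1}). It remains to take $\delta'$ small enough.
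\end{proof}

\subsection{Correction of all the jumps}

Call a flow $Y$ on $[\sigma,\sigma']$ \emph{exact} if $a\le Y\le b$ and $(Y_{t-},Y_t)\in G_t$ for $\sigma<t\le\sigma'$.

\begin{proposition}\label{all}
Let $\sigma\le T$ be a stopping time, $\zeta\in I_\sigma$ an $\F_\sigma$-measurable variable, and $\eps,\delta>0$. There are a stopping time $\sigma'\in[\sigma,T]$ and an exact flow $Y$ on $[\sigma,\sigma']$ such that $Y_\sigma=\zeta$ and
$$P(Y_{\sigma'}-a_{\sigma'}>2\eps)\le4\delta.$$
The same statement holds with $b_{\sigma'}-Y_{\sigma'}$ in place of $Y_{\sigma'}-a_{\sigma'}$.
\end{proposition}

\begin{proof}
The second statement follows from the first by changing the signs of $Y$, $Z$ and the data. To prove the first, we may assume $\delta<1/4$. Choose a bounding time $\nu$ with $P(\nu<T)\le\delta$. Let $(\theta_k)_{k\ge1}$ be stopping times with values in $]\sigma,\nu]\cup\{\infty\}$ whose graphs form a partition of $\{l>0\}\,\cap\,]\sigma,\nu]$. Then $\sum_k\E[l_{\theta_k}]\le c$.

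\smallskip\emph{Approximations.} Take $X^0\in\mathcal A$. Obtain $X^k$, $D_k$ and $J_k$ by applying Lemma \ref{one} to $X^{k-1}$ and $\theta_k$, with a tolerance $\delta_k\le2^{-k}\delta$. Since $l_{\theta_j}>0$ on $\{\theta_j<\infty\}$, assertion 3 of that lemma allows us to choose $\delta_k$ so small that
\begin{equation}\label{avoid}
P(\theta_j\in J_k\text{ for some }j<k)\le2^{-k}\delta.
\end{equation}

\emph{Convergence.} Write $Z^k=Z^{X^k}$. We have
$$\sum_k\Big(P(D_k)+\E\int_{J_k}|Z^k|^2dt+\E\,\Lambda(J_k\setminus\{\theta_k\})\Big)<\infty.$$
Each time $t$ equals $\theta_k$ for at most one $k$. So, almost surely, only finitely many $D_k$ occur, and $d\Lambda$-almost every $t\in[\sigma,\nu]$ lies in only finitely many of the closed intervals $J_k$. For such $t$, the sequences $X^k_t$ and $X^k_{t-}$ are eventually constant. Likewise $Z^k$ is eventually constant $dt\,dP$-a.e. on $[\sigma,\nu]$.

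Off $J_k$, the process $Z^k$ equals $Z^{k-1}$ or $Z^a$ a.e. By induction,
$$|Z^k|^2\le|Z^0|^2+|Z^a|^2+\sum_{j\ge1}|Z^j|^21_{J_j}\quad\text{on }[\sigma,\nu],$$
and the right-hand side is $dt\,dP$-integrable there. Hence $Z^k$ converges in $L^2$. By Lemma \ref{closed}, a subsequence of $(X^k)$ converges a.s. uniformly on $[\sigma,\nu]$ to a tame flow $Y$. It satisfies $a\le Y\le b$ and $Y_\sigma=\zeta$.

\smallskip\emph{Identification of the limit.} Suppose that $X^{k-1}$ is not defective at $\theta_j$ and that $\theta_j\notin J_k$. By assertion 1 of Lemma \ref{one}, $X^k$ is not defective at $\theta_j$ either. Use assertion 4 and (\ref{avoid}): outside an event of probability at most $2\delta$, no $X^k$ is defective at any finite $\theta_j$ with $j\le k$. Not being defective is a closed condition on the pair $(X_{t-},X_t)$. So, outside that event, $Y$ is nowhere defective on $]\sigma,\nu]$.

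Let $\vartheta$ be the d\'ebut of the set where $Y$ is defective. Then $P(\vartheta<\infty)\le2\delta<1$, so $\vartheta>0$ a.s., because $\F_0$ is trivial. From a sequence announcing $\vartheta$, pick $\vartheta'<\vartheta$ with $P(\vartheta'\le T)\le3\delta$. Put
$$\varrho=\inf\{t\in[\sigma,\nu]:Y_t-a_t\le2\eps\},\qquad\sigma'=\sigma\vee(\vartheta'\wedge\nu\wedge\varrho).$$
For $\sigma<t\le\sigma'$, the flow $Y$ is not defective at $t$ and $Y_{t-}-a_{t-}\ge2\eps$. Hence $(Y_{t-},Y_t)\in G_t$. On $\{\nu=T<\vartheta'\}$ we have $\sigma'=\varrho\le T$, since $Y_T=a_T$, and therefore $Y_{\sigma'}-a_{\sigma'}\le2\eps$.
\end{proof}

\subsection{Pinching a tube and end of the proof}

\begin{proposition}\label{pinch}
Let $(a,b)$ be a tube, $\sigma\le T$ a stopping time, and $\zeta\in I_\sigma$ an $\F_\sigma$-measurable variable. Then $(a,b)$ contains a tube $(a',b')$ with $a'_\sigma=b'_\sigma=\zeta$.
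\end{proposition}

\begin{proof}
Apply the two forms of Proposition \ref{all} alternately, each time from the endpoint reached before. We obtain stopping times $\sigma=\sigma_0\le\sigma_1\le\dots\le T$ and a process $Y$ with $Y_\sigma=\zeta$ which is exact on each $[\sigma,\sigma_n]$. We can arrange that, with probability at least $1-2^{-n}$,
\begin{equation}\label{alt}
(Y-a)_{\sigma_n}\le2^{-n}\ \text{ if $n$ is odd},\qquad(b-Y)_{\sigma_n}\le2^{-n}\ \text{ if $n$ is even}.
\end{equation}
By the Borel--Cantelli lemma, (\ref{alt}) holds a.s. for all large $n$.

Let $\rho=\lim\sigma_n$. The bound in Lemma \ref{apriori} does not depend on $n$, so $\int_\sigma^\rho|Z^Y|^2dt<\infty$ a.s. By (\ref{dom}), $V^Y$ has finite variation on $[\sigma,\rho[$. Thus $Y_{\rho-}$ exists on $\{\rho>\sigma\}$, and we may define two flows by
$$\hat a=\hat b=Y\ \text{ on }[\sigma,\rho[,\qquad(\hat a,\hat b)=(a,b)\ \text{ elsewhere}.$$
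In view of (\ref{alt}), there are two cases.
\begin{itemize}
\item If $\sigma_n=\rho$ for large $n$, then $Y$ is exact on $[\sigma,\rho]$ and $a_\rho=Y_\rho=b_\rho$.
\item If $\sigma_n<\rho$ for all $n$, then $a_{\rho-}=Y_{\rho-}=b_{\rho-}$.
\end{itemize}
In both cases $\hat a_\sigma=\hat b_\sigma=\zeta$.

We check that $(\hat a,\hat b)$ is a trap. For $t\le\sigma$ and for $t>\rho$, we have $\hat I_{t-}=I_{t-}$ and $\hat I_t\subset I_t$, so the condition is inherited from $(a,b)$. For $\sigma<t<\rho$ it holds because $Y$ is exact. At $t=\rho>\sigma$ it follows from exactness in the first case, and from $\hat I_{\rho-}=I_{\rho-}$ in the second. By Proposition \ref{trap}, $(\hat a,\hat b)$ contains a tube, which has the required property.
\end{proof}

\begin{proposition}\label{sol}
Every tube contains a $G$-solution.
\end{proposition}

\begin{proof}
Put $\mu(a,b)=\E\int_0^T\arctan(b_t-a_t)dt$. Starting from the given tube, choose a decreasing sequence of tubes as follows: $\mu(a^{n+1},b^{n+1})$ is within $2^{-n}$ of the infimum of $\mu$ over the tubes contained in $(a^n,b^n)$. By Lemma \ref{mono} the sequence converges uniformly to a pair of flows $(a,b)$. Both conditions defining a tube pass to the limit, because the sets $G_t$ are compact.

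A tube contained in $(a,b)$ has the same value of $\mu$ as $(a,b)$, so it equals $(a,b)$ by right continuity. Proposition \ref{pinch}, applied at deterministic times, now gives $a=b$. This flow is a $G$-solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
Let $(\uY,\oY)$ be the tube given by the second part of Proposition \ref{trap}. It satisfies (\ref{coupled}) and encloses all $G$-solutions. By Propositions \ref{pinch} and \ref{sol}, for any tube and any $\F_\sigma$-measurable $\zeta\in I_\sigma$, some $G$-solution satisfies $Y_\sigma=\zeta$. Applied to $(\uY,\oY)$, this proves assertion 2. Applied to any other pair satisfying (\ref{coupled}), it shows that this pair lies between $\uY$ and $\oY$, which proves assertion 1.
\end{proof}

\section{Predictable obstacles}

We return to the original data. Let $o^-,o^+$ be predictable processes and let $\alpha^-,\alpha^+\in\mathcal K$. Following \cite{EHR}, let $Dom$ be the set of $X\in\mathcal D$ such that
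$$L\le X\le U\text{ on }[0,T[,\qquad o^-_t\le X_{t-}\quad d\alpha^-_t\text{-a.e.},\qquad X_{t-}\le o^+_t\quad d\alpha^+_t\text{-a.e.}$$
This set is stable under $\wedge$ and $\vee$, and it contains every element of $\mathcal D$ lying between two of its members. Consider (\ref{eq}) with $(ii)$ and $(iii)$ replaced by
\begin{equation}\label{irr}
Y\in Dom,\qquad\int_0^T(Y_{t-}-X_{t-})^+dK^+_t=\int_0^T(X_{t-}-Y_{t-})^+dK^-_t=0\quad\forall X\in Dom.
\end{equation}

Theorem 3.1 of \cite{EHR} solves this problem when $f$ satisfies \textbf{(A.1)}, $Dom$ contains a semimartingale, and the terms in $g$ and $h$ are given by $\int\hat g(s,Y_{s-},Y_s)d\hat A_s$. Here $\hat A\in\mathcal K$, and $\hat g$ is predictable, continuous in $(x,y)$, bounded by a $d\hat A$-integrable process, and such that $y\mapsto y+\hat g(t,x,y)\Delta_t\hat A$ is nondecreasing. We only need the two cases $h=\pm l$. They correspond to $\hat A=A+\sum l$, with $\hat g=g$ on $\{l=0\}$ and $\hat g=\pm1$ on $\{l>0\}$.

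\begin{theorem}\label{pred}
Under \textbf{(A.1)}--\textbf{(A.3)}, the problem with constraints (\ref{irr}) has a solution if and only if $Dom$ contains a semimartingale.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, use \cite{EHR} to find a solution $(Y^2,Z^2,K^{2+},K^{2-})$ for $h=l$. Use it again to find a solution $(Y^1,Z^1,K^{1+},K^{1-})$ for $h=-l$, with $U$ replaced by $Y^2$. Then $Y^1\le Y^2$, and both belong to $Dom$. Testing with $X\wedge Y^2$ shows that
$$\int_0^T(Y^1_{t-}-X_{t-})^+dK^{1+}_t=0\qquad\text{for every }X\in Dom.$$

By Theorem \ref{main}, the GRBSDE (\ref{eq}) with barriers $(Y^1,Y^2)$ has a solution $(Y,Z,K^+,K^-)$. Clearly $Y\in Dom$. The measure $dK^+$ is carried by $\{Y_-=Y^1_-\}$, and we claim that $dK^+\le dK^{1+}$. For the continuous parts this is Lemma \ref{contact}. For the jumps, Lemma \ref{first} gives
$$\Delta_tK^+=\big(Y^1_{t-}-Y_t-h(t,Y_{t-},Y_t)\big)^+\le(Y^1_{t-}-Y^1_t+l_t)^+\le\Delta_tK^{1+}.$$
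The condition on $K^+$ in (\ref{irr}) follows. In the same way $dK^-$ is carried by $\{Y_-=Y^2_-\}$ and $dK^-\le dK^{2-}$, which gives the condition on $K^-$.
\end{proof}

Taking $g(t,y)=\hat g(t,y,y)$, $h=\hat g\,\Delta\hat A$, and for $A$ the continuous part of $\hat A$, we see that the monotonicity assumption of \cite{EHR} is not needed for existence.

\section{Counterexamples}

In this section $d=1$, $g=0$, and $-L=U=2$ on $[0,T[$. The function $h$ vanishes at all times which are not mentioned.

\begin{example}[No maximal or minimal solution]
Let $T=3$, $\xi=0$, $f=0$, and
$$h(1,x,y)=-2y,\qquad h(2,x,y)=0\vee x\wedge1.$$
For each $u\in[0,1]$, the function $Y^u=-u1_{[0,1[}+u1_{[1,2[}$ is a solution. Every solution satisfies $Y_{1-}=-Y_1$. A maximal solution would have $Y_1\ge1$, hence $Y_{1-}<Y^0_{1-}$, which is absurd. A minimal one would have $Y_1\le0$, hence $Y_{1-}>Y^1_{1-}$, which is absurd too.
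\end{example}

\begin{example}[Continuity in $x$ is needed]
Let $T=1$, $\xi=0$, $f=0$ and $h(1,x,y)=1_{\{x\le0\}}$. Then $\Gamma_1(0)=\emptyset$, so there is no solution.
\end{example}

In the last two examples $T=1$ and $t_k=1-2^{-k}$.

\begin{example}[Continuity in $y$ is needed]
This is a version of Yablo's paradox \cite{Ya}. Let $\xi=0$, $f=0$ and $h(t_k,x,y)=2^{-k}1_{\{y=0\}}$ for $k\ge1$. Suppose that $Y$ is a solution, and put
$$H_k=\{Y_{t_k}=0\},\qquad X_t=\E\Big[\sum_{t_k>t}2^{-k}1_{H_k}\,\Big|\,\F_t\Big]\in[0,1].$$
By $(iii)$, the process $(Y-X)^2$ is a bounded submartingale. It vanishes at $T$, so $Y=X$. On $H_k$, therefore, a.s. no $H_j$ with $j>k$ occurs. This forces $Y_{t_{k+1}}=0$ on $H_k$, that is, $H_k\subset H_{k+1}$ a.s. Hence $P(H_k)=0$ for all $k$. But then $Y=0$ and $P(H_k)=1$, a contradiction.
\end{example}

\begin{example}[The pathwise boundedness of $C$ is needed]
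The mechanism is similar to the one found by Delbaen, Hu and Bao \cite{DHB} for superquadratic growth. Let $h=0$ and $f=C_tz^2$, where $C=k^2$ on $]t_k,t_{k+1}]$ for $k\ge2$, and $C=0$ elsewhere. Then $C\in L^p(dt)$ for every finite $p$. Choose events $H_k\in\sigma(B_{t_{k+1}}-B_{t_k})$ with $P(H_k)=2^{-k}$, and let $\xi$ be the indicator of $\bigcup_{k\ge2}H_k$.

A solution $Y$ would be continuous on $[0,1]$. Since $K^-$ only acts where $Y=2$, Tanaka's formula shows that $X=Y\wedge1$ is a bounded supermartingale, and that $e^{2k^2X}$ is a supermartingale on $[t_k,t_{k+1}]$. Thus $X_{t_{k+1}}\ge1_{H_k}$ and $e^{2k^2X_{t_k}}\ge2^{-k}e^{2k^2}$. Letting $k\to\infty$ gives $\xi=Y_{1-}\ge1$ a.s. This contradicts $P(\xi=0)\ge1/2$.
\end{example}

\section{Appendix: Comparison and stability}

The first lemma uses only \textbf{(A.1)}, \textbf{(A.2)} and \textbf{(A.4)}.

\begin{lemma}\label{comp}
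Let $\varphi_t(y)$ be predictable, and continuous and nondecreasing in $y\in[L_t,U_t]$, with $|\varphi_t(y)-y|\le l_t$. The maximal solution for $h=\varphi-y$ lies above every flow $X$ with $X_{t-}\le\Pi_t\varphi_t(X_t)$ for all $t$. The minimal solution lies below every flow satisfying the reverse inequality.
\end{lemma}

\begin{proof}
By Theorem \ref{EHO} there is a solution $Y$ for the barriers $(X,U)$. By Lemma \ref{contact} it is a flow for $(L,U)$. Since $X_{t-}\le\Pi_t\varphi_t(X_t)\le\Pi_t\varphi_t(Y_t)$, we have
$$Y_{t-}=X_{t-}\vee\Pi_t\varphi_t(Y_t)=\Pi_t\varphi_t(Y_t).$$
So $Y\ge X$ is a solution for the barriers $(L,U)$, and it lies below the maximal one. The second statement is symmetric.
\end{proof}

In the remaining lemmas \textbf{(H)} holds, and $\nu$ is a bounding time with constant $c$.

\begin{lemma}\label{apriori}
There is $c_0=c_0(c)$ such that $\E\int_{[\sigma,\tau]\cap[0,\nu]}|Z^X|^2dt\le c_0$ for every tame flow $X$ on a stochastic interval $[\sigma,\tau]$.
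\end{lemma}

\begin{proof}
Apply It\^o's formula to $e^{\gamma X}$ with $\gamma=2c+2$. By convexity the jump corrections are nonnegative. After localization, (\ref{dom}) gives
$$\gamma\,\E\int_{[\sigma,\tau]\cap[0,\nu]}e^{\gamma X}|Z^X|^2dt\le e^{\gamma c}(1+\gamma c),$$
and $e^{\gamma X}\ge e^{-\gamma c}$ on this set.
\end{proof}

\begin{lemma}\label{closed}
Let $X^n$ be tame flows on $[\sigma,\nu]$ such that $Z^n:=Z^{X^n}$ converges in $L^2(dt\,dP)$ on this interval. Suppose that, a.s., $X^n_\sigma$ converges, and that $X^n_t$ and $X^n_{t-}$ converge for $d\Lambda$-almost every $t\in\,]\sigma,\nu]$. Then a subsequence converges a.s. uniformly on $[\sigma,\nu]$ to a tame flow.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $Z^n\to Z$ a.e., $\sup_n|Z^n|\in L^2$, and the stochastic integrals converge a.s. uniformly. The jumps of $X^n$ converge and are dominated by $l$, so their cumulative sums converge uniformly. By (\ref{dom}), the continuous parts of the processes $V^{X^n}$ are equicontinuous. They converge on a dense set, hence uniformly. Thus $X^n$ converges uniformly to some $X$ with $|\Delta X|\le l$.

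The integrals of $f$ and $g$ converge by dominated convergence. So $\kappa^{X^n}-\kappa^{X^n}_\sigma$ converges uniformly to a continuous process whose variation is dominated by $\Lambda$. Consequently $X$ is a semimartingale, $Z^X=Z$, and this limit is $\kappa^X-\kappa^X_\sigma$.

On an interval where $\inf(X-L)>0$, the process $\kappa^{X^n}$ is nonincreasing for large $n$, and hence so is $\kappa^X$. Up to a countable set, $\{X>L\}$ is a countable union of such intervals. Therefore $1_{\{X>L\}}d\kappa^X\le0$. The condition at $U$ is obtained in the same way.
\end{proof}

\begin{lemma}\label{mono}
A monotone sequence of tame flows on $[0,T]$ converges a.s. uniformly to a tame flow.
\end{lemma}

\begin{proof}
By symmetry we may assume that $(X^n)$ decreases. Both $X^n_t$ and $X^n_{t-}$ converge for every $t$. By Lemma \ref{closed} and monotonicity, it is enough to show that $Z^n=Z^{X^n}$ converges in $L^2$ on $[0,\nu]$ for every bounding time $\nu$. We use the argument of \cite{Ko}.

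By Lemma \ref{apriori}, a subsequence of $(Z^m)$ converges weakly to some $Z$. Let $\phi(x)=e^{\gamma x}-1-\gamma x$ with $\gamma=16c$, so that $\phi''=\gamma\phi'+\gamma^2$. For $m>n$, apply It\^o's formula to $\phi(R)$, where $R=X^n-X^m\ge0$. Convexity, (\ref{dom}) and $|Z^m|^2\le2|Z^n-Z^m|^2+2|Z^n|^2$ give
\begin{multline*}
\E\int_0^\nu\Big(6c\,\phi'(R_t)+\frac{\gamma^2}2\Big)|Z^n_t-Z^m_t|^2dt\\
\le\E\phi(R_\nu)+2\E\int_0^\nu\phi'(R_{t-})d\Lambda_t+3c\,\E\int_0^\nu\phi'(R_t)|Z^n_t|^2dt.
\end{multline*}
Let $m\to\infty$ along the subsequence. Then $R_t$ and $R_{t-}$ converge boundedly, to limits which we denote by $R^n_t$ and $\widetilde R^n_t$. Using weak lower semicontinuity on the left, and $|Z^n|^2\le2|Z^n-Z|^2+2|Z|^2$ on the right, we obtain
$$\frac{\gamma^2}2\,\E\int_0^\nu|Z^n_t-Z_t|^2dt\le\E\phi(R^n_\nu)+2\E\int_0^\nu\phi'(\widetilde R^n_t)d\Lambda_t+6c\,\E\int_0^\nu\phi'(R^n_t)|Z_t|^2dt.$$
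The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\end{document}
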